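\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{Bounds on superpatterns through interval partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation is a $k$-superpattern if it contains every permutation of length $k$. We prove that there are $k$-superpatterns of length $(3/8+o(1))k^2$. The best published constant was $1/2$, and $15/32$ had been announced. For patterns in which consecutive values are seldom adjacent, we obtain the constant $1/4$. We also settle whether forbidding a pattern gives a uniform power saving over the quadratic bound. It does not: for every $\eps>0$ there is a pattern $\tau$ such that, for large $k$, a permutation containing all $\tau$-avoiding permutations of length $k$ has length at least $k^{2-\eps}$. The upper bounds come from a new model of random grid permutations.
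\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $S_n$ be the set of permutations of $[n]$. We identify $\sigma\in S_n$ with its set of \emph{entries} $(i,\sigma(i))$, and we call $i$ the \emph{position} and $\sigma(i)$ the \emph{value} of an entry. An \emph{occurrence} of $\pi\in S_k$ in $\sigma$ is a set of $k$ entries of $\sigma$ whose values, read from left to right, are ordered as those of $\pi$. We say that $\sigma$ \emph{contains} $\pi$ if there is an occurrence, and that it \emph{avoids} $\pi$ otherwise.

This paper is concerned with the length that a permutation needs in order to contain all members of a given family.

\begin{definition}[Superpattern]
A \emph{$k$-superpattern} is a permutation that contains every $\pi\in S_k$. The least length of a $k$-superpattern is denoted by $f(k)$.
\end{definition}

The problem of estimating $f(k)$ was raised by Arratia~\cite{Arr}, who observed that $(e^{-2}-o(1))k^2\le f(k)\le k^2$. Eriksson, Eriksson, Linusson and W\"astlund~\cite{EELW} lowered the upper bound to $(2/3+o(1))k^2$ and conjectured that $f(k)\sim k^2/2$. Miller~\cite{Mil} proved that $f(k)\le(k^2+k)/2$, and Engen and Vatter~\cite{EV} removed the linear term. Chroman, Kwan and Singhal~\cite{CKS} raised the constant in the lower bound to $1.000076/e^2$.

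Hunter~\cite{Hun} showed that $1/2$ is optimal for words on $(1+o(1))k$ letters, which is the setting of Miller's construction. He also announced the bound $f(k)\le 15k^2/32+O(k)$. As far as we know, its proof has not appeared, and the recent paper~\cite{ADT} lists $1/2$ as the best known constant. For a uniformly random permutation, He and Kwan~\cite{HK} proved that length $O(k^2\log\log k)$ suffices with high probability.

\begin{theorem}[Main result]\label{thm:main}
We have $f(k)\le(3/8+o(1))k^2$.
\end{theorem}

In particular, the conjecture of~\cite{EELW} is false. A \emph{bond} of $\pi$ is a position $i$ with $|\pi(i+1)-\pi(i)|=1$. Theorem~\ref{thm:main} is the case $\beta=1$ of the following statement.

\begin{theorem}\label{thm:bonds}
For every fixed $\beta\in[0,1]$, there is a permutation of length at most
\[
\Big(\frac{1+\min\{\beta,1/2\}}{4}+o(1)\Big)k^2
\]
that contains every $\pi\in S_k$ with at most $\beta k$ bonds.
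\end{theorem}

It was shown in~\cite{EELW} that length $(1/4+o(1))k^2$ suffices for almost all patterns. By Theorem~\ref{thm:bonds}, it suffices for all patterns with $o(k)$ bonds, and hence for all simple permutations.

Our second subject is the effect of a forbidden pattern. Let $f_\tau(k)$ be the least length of a permutation that contains every $\tau$-avoiding member of $S_k$. This permutation is not required to avoid $\tau$. By the theorem of Marcus and Tardos~\cite{MT}, it has to contain only $e^{O(k)}$ patterns, so direct counting gives no more than a linear lower bound.

Bannister, Cheng, Devanny and Eppstein~\cite{BCDE} studied these functions in connection with graph drawing. They proved that $f_{213}(k)=\Omega(k\log k)$, and that every proper subclass of the $213$-avoiding permutations has superpatterns of length $k\log^{O(1)}k$. Bannister, Devanny and Eppstein~\cite{BDE} proved that $f_{321}(k)=O(k^{3/2})$. This work leaves open whether $f_\tau(k)$ is always $k^{1+o(1)}$, or at least $O_\tau(k^{2-c})$ for an absolute constant $c>0$. We answer both questions in the negative.

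\begin{theorem}\label{thm:class}
For every sufficiently large integer $K$, there are a pattern $\tau_K$ of length $4K^2$ and a constant $c_K>0$ such that, for all $k$,
\[
f_{\tau_K}(k)\ge c_K\,k^{2-14(\log_2K)/K}.
\]
\end{theorem}

The same bound holds for every pattern containing $\tau_K$, and so for almost all long patterns. We know of no earlier lower bound of the form $k^{1+c}$ for any $\tau$. Our results do not determine the asymptotic value of $f(k)/k^2$, nor whether a single $\tau$ can satisfy $f_\tau(k)=k^{2-o(1)}$.

Interval partitions like ours appear in the work of Hoppen, Kohayakawa, Moreira and Sampaio~\cite{HKMS} on permutation limits. They describe a permutation by equitable partitions of its positions and values into intervals, and they relate successive refinements by averaging over blocks. For Theorem~\ref{thm:bonds}, one such partition divides the task of finding a pattern into local tasks, and a continuous relaxation decides how much room each interval receives. For Theorem~\ref{thm:class}, we build a refining sequence of partition matrices and apply block averaging to the superpattern at each level. No theorem of~\cite{HKMS} is needed.

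Several other ingredients have precedents. Our grids generalize the tilted squares of~\cite{EELW}. Greedy embeddings were analyzed as random walks in~\cite{Hun}. Trying many translates of one search is an idea of He and Kwan~\cite{HK}, who translate in one direction, whereas we need both. The matrices used for Theorem~\ref{thm:class} are iterated $2$-lifts, which have bounded twin-width~\cite{BGKTW}, and Claim~\ref{cl:avoid} is a variant of an argument of Guillemot and Marx~\cite{GM}.

In Section~\ref{sec:prelim} we define grid permutations and state three probabilistic lemmas, whose proofs are deferred to Section~\ref{sec:add}. Section~\ref{sec:model} introduces the random model. Theorem~\ref{thm:bonds} is proved in Section~\ref{sec:embed}. Section~\ref{sec:class}, which can be read independently, contains the proof of Theorem~\ref{thm:class}.

\section{Preliminaries}\label{sec:prelim}

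Two linear orders on a set of size $n$, called horizontal and vertical, determine a permutation of length $n$. We use the following pairs of orders.

\begin{definition}[Grid permutation]\label{def:grid}
Give each point $(x,y)\in[A]\times[B]$ a \emph{sign} $s(x,y)\in\{\pm1\}$ and a real \emph{key} $\kappa(x,y)$, the keys in each row being distinct. The associated \emph{grid permutation} has length $AB$. Its horizontal order is the lexicographic order of the pairs $(x,\,s(x,y)y)$, and its vertical order is the lexicographic order of the pairs $(y,\,\kappa(x,y))$.
\end{definition}

Thus, for two points of a column with $y<y'$,
\begin{equation}\label{eq:column}
(x,y)\text{ is to the left of }(x,y')\quad\Longleftrightarrow\quad s(x,y')=+1.
\end{equation}
In particular, the relative order of two points does not change if they are translated together with their signs and keys.

Our signs will vary slowly from column to column. For $q\in(0,1)$, a \emph{sign process} with parameter $q$ is a random sequence $s(1),s(2),\dots$ in $\{\pm1\}$ generated as follows. The first term is uniform. Independently at each step, the previous term is kept with probability $1-q$, and it is resampled uniformly with probability $q$.

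\begin{definition}[Greedy walk]
Let $(s_b)_{b\in\ZZ}$ be independent sign processes with parameter $q$. A \emph{request} is a pair $(b,\eta)\in\ZZ\times\{\pm1\}$. The \emph{greedy walk} of a fixed list of requests $(b_1,\eta_1),\dots,(b_r,\eta_r)$ is given by $X_0=1$ and
\[
X_i=\begin{cases}X_{i-1}&\text{if }s_{b_i}(X_{i-1})=\eta_i,\\ X_{i-1}+1&\text{otherwise.}\end{cases}
\]
\end{definition}

The sign seen by a request is correlated with the history of the walk, so a given request may move the walk with probability well above $1/2$. For small $q$, this cannot happen on average.

\begin{lemma}\label{lem:mean}
For every list of $r$ requests, $\EE X_r\le1+2r/(4-q)$.
\end{lemma}

\begin{lemma}\label{lem:walk}
Let $1/\eps\ge16$ be an integer and let $q=\eps$. There is an integer $m\ge2$ such that $w=(1/2+\eps)m$ is an integer and $\PP(X_{m-1}>w)\le\eps$ for every list of $m-1$ requests.
\end{lemma}

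The next lemma replaces a union bound over all $k!$ patterns. Let $\xi=(\xi_z)_{z\in\ZZ^2}$ be an array of independent, identically distributed random variables. For an event $E$ determined by $\xi$ and for $\theta\in\ZZ^2$, we say that $E$ \emph{occurs at $\theta$} if it holds for the array $(\xi_{z+\theta})_{z\in\ZZ^2}$.

\begin{lemma}\label{lem:shift}
Let $k,D,N$ be positive integers, and let $\Theta\subset\ZZ^2$ satisfy $|\Theta|\le k^2$. Let $\mathcal E$ be a family of at most $k^D$ events. Assume that each of them has probability at most $k^{-3}$ and is determined by a fixed set of at most $N$ of the variables $\xi_z$. Then, with probability at least $1-1/k$, every $E\in\mathcal E$ occurs at fewer than $(D+1)N^2$ points of $\Theta$.
\end{lemma}

\section{Random grid permutations}\label{sec:model}

Fix $\eps$, $q$, $m$ and $w$ as in Lemma~\ref{lem:walk}. Let $L$ be a large multiple of $m$, and put
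\[
k=L^{10},\qquad H=L^2,\qquad R=k/L.
\]
For $p,n\in\ZZ$, \emph{panel} $p$ consists of the columns $pw+1,\dots,pw+w$, and \emph{zone} $n$ is the interval of heights $[nH,(n+1)H)$. We call the pair $(p,n)$ a \emph{tile}. Each tile receives the following data $\xi_{p,n}$, all choices being independent:
\begin{itemize}
\item[(a)] a uniform real number $U_{p,n}\in[0,H)$;
\item[(b)] a sign process $s_{p,n}$ with parameter $q$;
\item[(c)] uniform real numbers $\kappa_{p,n}(1),\dots,\kappa_{p,n}(w)\in[0,1]$.
\end{itemize}
The \emph{cut points} $nH+U_{p,n}$ divide panel $p$ into \emph{bands}. The band containing a real height $t$ has index
\[
b_p(t)=\max\{n:\ nH+U_{p,n}\le t\}\in\{\lfloor t/H\rfloor-1,\lfloor t/H\rfloor\}.
\]
The expected number of cut points of a panel in an interval of length $d$ is $d/H$. Hence
\begin{equation}\label{eq:cut}
\PP\big(b_p(t)\ne b_p(t')\big)\le|t-t'|/H.
\end{equation}

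\begin{definition}[Random grid permutation]
For $x=pw+j$ with $j\in[w]$, put
\[
s(x,y)=s_{p,b_p(y)}(j),\qquad\kappa(x,y)=\kappa_{p,\lfloor y/H\rfloor}(j).
\]
The resulting grid permutation on $[A]\times[B]$ is denoted by $\sigma(A,B)$.
\end{definition}

The keys in each row are almost surely distinct, so $\sigma(A,B)$ is well defined. We shall prove Theorem~\ref{thm:bonds} in the following form.

\begin{theorem}\label{thm:grid}
Let $\gamma=\min\{\beta,1/2\}$, and put
\[
A=\lceil(1/2+4\eps)k\rceil,\qquad B=\lceil(1/2+\gamma/2+5\eps)k\rceil.
\]
If $L$ is large in terms of $\eps$ and $m$, then, with probability at least $1-1/k$, the permutation $\sigma(A,B)$ contains every $\pi\in S_k$ with at most $\beta k$ bonds.
\end{theorem}

To deduce Theorem~\ref{thm:bonds}, note that consecutive admissible values of $k$ have ratio tending to one. A pattern of any length $k$ can therefore be extended to an admissible length by appending $o(k)$ new largest values, which creates $o(k)$ bonds. Apply Theorem~\ref{thm:grid} with $\min\{\beta+\eps,1\}$ in place of $\beta$, and let $\eps$ tend to zero.

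\section{Embedding a permutation}\label{sec:embed}

Fix $\pi\in S_k$ with at most $\beta k$ bonds. Partition its positions into consecutive intervals $P_1,\dots,P_R$, and its values into consecutive intervals $V_1,\dots,V_R$, all of length $L$. Divide each $P_I$ further into \emph{segments} of $m$ consecutive positions.

We reserve some panels for each $P_I$ and some rows for each $V_J$. The reserved rows usually lie in a single band of a panel. This allows us to choose the column of an entry before its exact row is known. The rows are chosen afterwards, by means of the keys.

\subsection{Placing a segment}\label{sec:trial}

Let $t=(t_1,\dots,t_R)\in\RR^R$, where $t_J$ is to be thought of as the height at which the rows reserved for $V_J$ begin. The \emph{trial} of a segment in panel $p$, with respect to $t$, is the following procedure.

The trial fails if $b_p(t_J)\ne b_p(t_J+2L)$ for some $J$ such that $V_J$ contains a value of the segment. Otherwise, each pair of consecutive positions $i,i+1$ of the segment produces a request $(b_p(t_J),\eta)$. Here $V_J$ is the interval containing $\max\{\pi(i),\pi(i+1)\}$, and $\eta$ is the sign of $\pi(i+1)-\pi(i)$. We run the greedy walk of these $m-1$ requests on the processes $(s_{p,b})_{b\in\ZZ}$. The trial succeeds if $X_{m-1}\le w$, and fails otherwise.

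By~\eqref{eq:cut}, and by Lemma~\ref{lem:walk} applied conditionally on the cut points,
\begin{equation}\label{eq:fail}
\PP(\text{the trial fails})\le2mL/H+\eps\le2\eps.
\end{equation}

After a failure, the entries of the segment are assigned, in order, to the first $m$ columns of panels $p$ and $p+1$. This is possible because $2w\ge m$. After a success, the $h$-th entry is assigned to column $pw+j_h$, where
\[
j_h=\max\{X_{h-1},\,w-m+h\}\qquad(h\in[m]).
\]
We have $j_1=1$, $j_m=w$ and $j_{h+1}-j_h\in\{0,1\}$, so all $w$ columns of the panel are used. If $j_{h+1}=j_h$, then $j_h>w-m+h$, whence $X_{h-1}=j_h$ and $X_h\le j_h$. Therefore
\begin{equation}\label{eq:stay}
j_{h+1}=j_h\quad\Longrightarrow\quad X_h=X_{h-1}=j_h.
\end{equation}

Different segments will always use different panels. Call a value $v$ a \emph{repeat} if $v$ and $v+1$ belong to the same interval $V_J$ and are assigned to the same column.

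\begin{claim}\label{cl:repeats}
For all outcomes of the trials, there are at most $\gamma k$ repeats.
\end{claim}

\begin{proof}
A column with $d\ge1$ entries contains at most $d-1$ repeats. Thus a successful trial produces at most $m-w\le m/2$ repeats, while a failed trial produces none. This gives the bound $k/2$.

Now consider column $pw+j$ after a successful trial. Multiply each value in this column by $s_{p,b_p(t_J)}(j)$, where $V_J$ is the interval containing it. By~\eqref{eq:stay} and the definition of the requests, these signed values increase strictly with position. If $v$ is a repeat, then $v$ and $v+1$ receive the same sign, so no signed value lies between them. The entries of a column have consecutive positions, and hence $v$ and $v+1$ form a bond. This gives the bound $\beta k$.
\end{proof}

\subsection{Reserving the rows}

Passing from a value $v$ to $v+1$ will cost one row if $v$ is a repeat, and half a row on average otherwise. The repeats depend on the heights $t_J$, which should in turn depend on the repeats. We resolve this by a fixed point argument.

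Let $\rho_J(t)\in[0,L]$ be the expected number of repeats in $V_J$ when each segment is tried, with respect to $t$, in a fresh panel.

\begin{lemma}\label{lem:rows}
There are integers $0=T_1<\dots<T_{R+1}\le(1/2+\gamma/2+4\eps)k$ such that, with $T=(T_1,\dots,T_R)$,
\begin{equation}\label{eq:rows}
\frac{L+\rho_J(T)}2+3\eps L\le T_{J+1}-T_J\le2L\qquad\text{for all }J\in[R].
\end{equation}
\end{lemma}

\begin{proof}
A trial depends on $t$ only through at most $2m$ numbers of the form $b_p(t_J)$ or $b_p(t_J+2L)$. Whether a given value is a repeat depends on a single trial. Hence~\eqref{eq:cut} gives
\begin{equation}\label{eq:lip}
|\rho_J(t)-\rho_J(t')|\le\frac{2mL}{H}\|t-t'\|_\infty.
\end{equation}
For $a\in[0,2L]^R$, put $t_J(a)=a_1+\dots+a_{J-1}$. The map with coordinates
\[
a\longmapsto\frac{L+\rho_J(t(a))}2+4\eps L\qquad(J\in[R])
\]
is continuous and takes $[0,2L]^R$ into $[0,5L/4]^R$. By Brouwer's theorem, it has a fixed point $a$. By Claim~\ref{cl:repeats}, we have $\sum_Ja_J\le(1/2+\gamma/2+4\eps)k$.

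Put $T_J=\lfloor a_1+\dots+a_{J-1}\rfloor$ for $J\in[R+1]$. Then $|T_{J+1}-T_J-a_J|\le1$, and~\eqref{eq:lip} gives $|\rho_J(T)-\rho_J(t(a))|\le2m/L$. These estimates imply~\eqref{eq:rows} for large $L$.
\end{proof}

We fix these integers, which depend on $\pi$ but not on the random data. From now on, all trials are made with respect to $T$.

\subsection{The embedding procedure}

Put $Q=\lceil(1+3\eps)L/m\rceil$. We reserve panels $(I-1)Q,\dots,IQ-1$ for $P_I$, and rows $T_J+1,\dots,T_{J+1}$ for $V_J$.

\smallskip
\emph{First stage.} For each $I$, we treat the segments of $P_I$ from left to right, trying each one in the first unused panel reserved for $P_I$. A success uses one panel and a failure uses two. If the number of failures exceeds $3\eps L/m$, we abandon $P_I$. Let $E_I$ be the event that this happens. Until it does, only reserved panels are inspected or used.

\smallskip
\emph{Second stage.} Suppose that no interval $P_I$ containing an entry with value in $V_J$ has been abandoned. Write $x_v$ for the column assigned to the value $v$. The least value of $V_J$ is assigned to row $T_J+1$. If $v,v+1\in V_J$ and $v$ is in row $y$, then $v+1$ is assigned to row $y$ when $\kappa(x_v,y)<\kappa(x_{v+1},y)$, and to row $y+1$ otherwise. If row $T_{J+1}+1$ is reached, we abandon $V_J$. Let $F_J$ be the event that the second stage is started for $V_J$ and is then abandoned.

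\begin{claim}\label{cl:correct}
If none of the events $E_I$ and $F_J$ holds, then the chosen points form an occurrence of $\pi$ in $\sigma(RQw,T_{R+1})$.
\end{claim}

\begin{proof}
From one value to the next, either the row increases, or the row is unchanged and the key increases. Thus the chosen points are distinct and their vertical order is correct. In particular, of two entries in one column, the one with the larger value is in a strictly higher row.

From one position to the next, either the column increases or we are in the situation of~\eqref{eq:stay}. In the latter case, let $V_J$ contain the larger of the two values. The row of this value lies in $[T_J,T_J+2L]$, and hence in band $b_p(T_J)$ of the panel $p$ in question. Its sign is therefore the requested one, and~\eqref{eq:column} shows that the two points are in the correct horizontal order.
\end{proof}

\begin{claim}\label{cl:prob}
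For large $L$, each of the events $E_I$ and $F_J$ has probability at most $k^{-3}$.
\end{claim}

\begin{proof}
For the analysis, we carry out the remaining trials of any abandoned $P_I$ in independent auxiliary panels. Every trial then takes place in a panel that has not been inspected before. Since the panels are identically distributed, the outcomes of the trials, with columns recorded relative to the panel, are independent. They do not involve the keys.

By~\eqref{eq:fail} and Hoeffding's inequality, $\PP(E_I)\le\exp(-2\eps^2L/m)$. The number $Y_J$ of repeats in $V_J$ is a sum of at most $L$ independent variables with values in $[0,m]$, and its mean is $\rho_J(T)$. Hence
\begin{equation}\label{eq:Y}
\PP\big(Y_J>\rho_J(T)+\eps L\big)\le\exp(-2\eps^2L/m^2).
\end{equation}

Condition on a first stage after which the second stage is started for $V_J$. The rows reserved for $V_J$ meet at most two zones. For such a zone $n$, and for $v,v+1\in V_J$, let $D_n(v)$ be the indicator of the event $\kappa(x_v,nH)\ge\kappa(x_{v+1},nH)$. Its conditional mean is $1$ if $v$ is a repeat, and $1/2$ otherwise.

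The sum of $D_n(v)$ over an interval of values depends on at most $L$ independent keys. A column holds at most $m$ entries, so changing one key changes the sum by at most $2m$. By the bounded differences inequality, with conditional probability at least
\begin{equation}\label{eq:D}
1-2L^2\exp\big(-\eps^2L/(2m^2)\big),
\end{equation}
none of these sums exceeds its mean by more than $\eps L$.

Assume that this is so, and that $Y_J\le\rho_J(T)+\eps L$. The second stage uses the keys of the lower zone on one interval of values, and those of the upper zone on the next. The number of row changes that it makes is thus at most
\[
\frac{L+Y_J}2+2\eps L<\frac{L+\rho_J(T)}2+3\eps L\le T_{J+1}-T_J,
\]
so $V_J$ is not abandoned. As $k=L^{10}$, the claim follows from~\eqref{eq:Y} and~\eqref{eq:D}.
\end{proof}

We can now treat all patterns simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
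Let $\mathcal E$ be the family of all events $E_I$ and $F_J$ that arise from patterns $\pi\in S_k$ with at most $\beta k$ bonds. Claim~\ref{cl:prob} bounds their probabilities. We check the other hypotheses of Lemma~\ref{lem:shift} for the array $(\xi_{p,n})$.

The first stage for $P_I$ involves $Q\le L$ panels and at most $L$ intervals $[T_J,T_J+2L]$. For each of these intervals, it involves at most three zones, namely those that meet the interval and the one just below them. It is therefore determined by a fixed set of at most $3L^2$ tiles. The event $F_J$ depends on the first stage for at most $L$ intervals $P_I$, and on keys belonging to the same tiles. Hence we may take $N=3L^3$.

The first stage for $P_I$ is specified by $I$ and by two numbers for each entry of $P_I$: its value, and the number $T_J$ of the interval containing this value. These are $2L+1$ integers in $[0,k]$. The event $F_J$ is specified by $J$, $T_J$, $T_{J+1}$ and at most $L$ such lists. For large $L$, it follows that $|\mathcal E|\le k^D$ with $D=3L^2$.

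Let $\Theta$ consist of the integer pairs $(u,v)$ with $0\le u<\eps k/w$ and $0\le v<\eps k/H$. With probability at least $1-1/k$, the conclusion of Lemma~\ref{lem:shift} holds. Suppose that it does, and consider any pattern $\pi$ as above. The number of points of $\Theta$ at which one of its $2R$ events occurs is at most
\[
2R(D+1)N^2=O(L^{17}),
\]
whereas $|\Theta|\ge\eps^2L^{18}/w$. For large $L$, there is thus a point $(u,v)\in\Theta$ at which none of them occurs.

Apply Claim~\ref{cl:correct} to the shifted array, and translate the chosen points by $(uw,vH)$. This gives an occurrence of $\pi$ for the original array. It lies in $[A]\times[B]$, since
\[
RQw+\eps k\le\big((1+3\eps)(1/2+\eps)+w/L+\eps\big)k\le A
\]
and $T_{R+1}+\eps k\le B$.
\end{proof}

\section{Forbidden patterns}\label{sec:class}

In this section we prove Theorem~\ref{thm:class}. Fix $K\ge2$ and put $m_j=2^jK$.

\begin{definition}[Refining sequence]
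A \emph{refining sequence} consists of sets $G_j\subseteq[m_j]^2$, for $0\le j\le r$, whose elements are called \emph{cells}. We require that $G_0=[K]^2$, and that $G_{j+1}$ be obtained by replacing each cell $(a,b)$ of $G_j$ by one of the two pairs
\[
\{(2a-1,2b-1),(2a,2b)\},\qquad\{(2a-1,2b),(2a,2b-1)\}.
\]
\end{definition}

Every row and every column of $G_j$ has exactly $K$ cells. Order the cells $(a,b)$ of $G_r$ lexicographically by $(a,b)$ in the horizontal direction, and by $(b,a)$ in the vertical direction. This defines a permutation $\pi$ of length $2^rK^2$, the \emph{permutation of the sequence}.

For each $j$, partition the positions of $\pi$ into $m_j$ equal intervals, and do the same with its values. We call these intervals the \emph{strips} of level $j$. Then $G_j$ is the set of pairs of strips that share an entry of $\pi$, so that every entry lies in one cell of each level.

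Let $\tau_K$ be the permutation formed by the points $(2Ka+b,\,2Kb-a)$, where $a,b\in[2K]$. The first coordinates of these points are $4K^2$ consecutive integers, and so are the second coordinates.

\begin{claim}\label{cl:avoid}
The permutation of a refining sequence avoids $\tau_K$.
\end{claim}

\begin{proof}
Two entries of $\tau_K$ differ by a vector $(2Ka+b,\,2Kb-a)$ with $(a,b)\in\ZZ^2\setminus\{(0,0)\}$. If $a\ne0$ and $ab\ge0$, the first coordinate has absolute value at least $2K$. Otherwise the second one does.

Suppose that $\tau_K$ occurs in $\pi$. Two entries of the occurrence share a cell of level $0$, because $4K^2>|G_0|$, while no two share a cell of level $r$. Let $j<r$ be the last level at which two of them share a cell. Each strip of level $j+1$ contains at most $K$ entries of the occurrence, so each strip of level $j$ contains at most $2K$. Two entries sharing a cell of level $j$ therefore differ, as entries of $\tau_K$, by less than $2K$ in both coordinates. This is a contradiction.
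\end{proof}

\begin{lemma}\label{lem:lower}
Let $\lambda=\frac14(1+3/K)(K^2+1)^{4/K}$. If $\sigma\in S_n$ contains the permutation of every refining sequence $G_0,\dots,G_r$, then $n\ge\lambda^{-r}$.
\end{lemma}

\begin{proof}
A \emph{cover} of $G_j$ is a family $(B_e)_{e\in G_j}$ of nonempty sets of entries of $\sigma$. It \emph{captures} an occurrence of $\pi$ if, for every $e$, the entries of $\pi$ lying in $e$ are represented by elements of $B_e$. We choose the sets $G_j$ one at a time, together with families $\mathcal C_j$ of covers, so that the following hold:
\begin{itemize}
\item[(i)] $|\mathcal C_j|\le(K^2+1)^{2m_j}$;
\item[(ii)] however $G_0,\dots,G_j$ is continued to level $r$, every occurrence of the resulting permutation in $\sigma$ is captured by a member of $\mathcal C_j$;
\item[(iii)] for every member of $\mathcal C_j$, the geometric mean of the sizes $|B_e|$ is at most $n\lambda^j$.
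\end{itemize}
This suffices. Indeed, $\mathcal C_r$ is nonempty by (ii) and the hypothesis on $\sigma$, and then (iii) gives $1\le n\lambda^r$.

For $j=0$, we take a single cover, in which every $B_e$ consists of all entries of $\sigma$. Suppose that $G_j$ and $\mathcal C_j$ have been chosen, and consider a member $(B_e)$ of $\mathcal C_j$.

For each $e$, list the positions of the entries of $B_e$ in increasing order, and mark those whose rank is a multiple of $\lceil|B_e|/K\rceil$. There are at most $K$ marks, and an interval containing no mark contains at most $|B_e|/K$ of these positions. For each strip of positions, the marks of its $K$ cells cut the real line into at most $K^2+1$ open intervals, which we call the \emph{gaps} of the strip. We define gaps for the strips of values in the same way.

A \emph{subdivision} of the cover is a choice of one gap for each of the $2m_j$ strips. By (i), the number of pairs consisting of a member of $\mathcal C_j$ and a subdivision of it is at most
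\begin{equation}\label{eq:pairs}
(K^2+1)^{4m_j}=(K^2+1)^{2m_{j+1}}.
\end{equation}

Fix such a pair and a cell $e$. Let $(x^-,x^+)$ and $(y^-,y^+)$ be the gaps chosen for the two strips of $e$. An entry $(x,y)\in B_e$ is called \emph{left} if $x<x^+$, \emph{right} if $x>x^-$, \emph{lower} if $y<y^+$, and \emph{upper} if $y>y^-$. This defines four possibly overlapping subsets of $B_e$, one for each quadrant of $e$. Denote their sizes by $n_{11},n_{12},n_{21},n_{22}$, where the two indices give the horizontal and the vertical half, respectively. By the choice of the marks,
\[
n_{11}+n_{12}+n_{21}+n_{22}=\sum_{(x,y)\in B_e}\big(1+\mathbf 1_{x^-<x<x^+}\big)\big(1+\mathbf 1_{y^-<y<y^+}\big)\le\Big(1+\frac3K\Big)|B_e|.
\]
The inequality of arithmetic and geometric means now gives
\begin{equation}\label{eq:average}
\frac{\sqrt{n_{11}n_{22}}+\sqrt{n_{12}n_{21}}}2\le\frac{1+3/K}{4}\,|B_e|.
\end{equation}

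Choose $G_{j+1}$ at random, with an independent fair coin for each of the $Km_j$ cells of $G_j$. Each pair then yields a family $(B'_{e'})_{e'\in G_{j+1}}$, formed by the subsets that belong to the selected quadrants. By independence, \eqref{eq:average} and (iii),
\[
\EE\prod_{e'\in G_{j+1}}|B'_{e'}|^{1/2}\le\Big(\frac{1+3/K}4\,n\lambda^j\Big)^{Km_j}.
\]
By~\eqref{eq:pairs}, the sum of these expectations over all pairs is at most $(n\lambda^{j+1})^{Km_j}$. We may therefore fix $G_{j+1}$ so that every one of the products is at most this number. Let $\mathcal C_{j+1}$ consist of the resulting families in which no set is empty. Property (i) follows from~\eqref{eq:pairs}, and property (iii) holds because $|G_{j+1}|=2Km_j$.

To verify (ii), take any continuation of $G_0,\dots,G_{j+1}$ and any occurrence of its permutation. By induction, the occurrence is captured by a member of $\mathcal C_j$. For each strip of level $j$, choose a non-integer real number that separates the images in $\sigma$ of the two halves of the strip. The marks are integers, so this number lies in a gap. The subdivision formed by these gaps yields a family that captures the occurrence at level $j+1$. In particular, its sets are nonempty, and it belongs to $\mathcal C_{j+1}$.
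\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
A $\tau_K$-avoiding permutation can always be extended to a longer one, by appending either a new largest or a new smallest value. Indeed, $\tau_K$ does not end with both its largest and its smallest value. Hence $f_{\tau_K}$ is non-decreasing.

For $k\ge K^2$, let $r$ be the largest integer with $2^rK^2\le k$. Claim~\ref{cl:avoid} and Lemma~\ref{lem:lower} give $f_{\tau_K}(k)\ge\lambda^{-r}=2^{(2-\delta)r}$, where
\[
\delta=\log_2\Big(1+\frac3K\Big)+\frac4K\log_2(K^2+1)\le\frac{8\log_2K+6}{K}\le\frac{14\log_2K}K.
\]
Since $2^r>k/(2K^2)$ and $\delta<2$ for large $K$, the result follows. The values $k<K^2$ are covered by decreasing $c_K$.
\end{proof}

\section{Additional proofs}\label{sec:add}

It remains to prove the three lemmas stated in Section~\ref{sec:prelim}.

\subsection{The proof of Lemma~\ref{lem:mean}}

Let $\mathcal B$ be the finite set of indices that appear in the requests. Give $\Omega=\{\pm1\}^{\mathcal B}$ the uniform probability measure. The vectors $\omega(x)=(s_b(x))_{b\in\mathcal B}$ form a Markov chain on $\Omega$ with a symmetric transition operator $M$. For $S\subseteq\mathcal B$, the character $\chi_S(\omega)=\prod_{b\in S}\omega_b$ is an eigenfunction of $M$ with eigenvalue $\lambda_S=(1-q)^{|S|}$. We write $\widehat\varphi(S)=\langle\varphi,\chi_S\rangle$.

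Let $\varphi_i$ be the density of $\omega(X_i)$, so that $\varphi_0=1$. Put
\[
\psi_i=\varphi_{i-1}\mathbf 1_{\omega_{b_i}\ne\eta_i},\qquad c_i=\widehat\psi_i(\emptyset)=\PP(X_i=X_{i-1}+1).
\]
Each $X_i$ is a stopping time for the chain. By the strong Markov property, $\varphi_i=\varphi_{i-1}-\psi_i+M\psi_i$, that is,
\[
\widehat\varphi_i(S)=\widehat\varphi_{i-1}(S)-(1-\lambda_S)\widehat\psi_i(S).
\]
As a potential, we use the squared $H^{-1}$ norm familiar from the theory of reversible chains,
\[
\Phi_i=\sum_{S\ne\emptyset}\frac{\widehat\varphi_i(S)^2}{1-\lambda_S}.
\]
We have $\widehat\varphi_{i-1}(\emptyset)=1$ and $\langle\varphi_{i-1},\psi_i\rangle=\|\psi_i\|^2$. Parseval's identity therefore gives
\begin{align*}
\Phi_i-\Phi_{i-1}&=-2\big(\|\psi_i\|^2-c_i\big)+\sum_S(1-\lambda_S)\widehat\psi_i(S)^2\\
&=2c_i-\sum_S(1+\lambda_S)\widehat\psi_i(S)^2.
\end{align*}
Since $\omega_{b_i}=-\eta_i$ on the support of $\psi_i$, we have $\widehat\psi_i(\{b_i\})=-\eta_ic_i$. Keeping only the terms $S=\emptyset$ and $S=\{b_i\}$ in the last sum, we obtain
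\[
\Phi_i-\Phi_{i-1}\le2c_i-(4-q)c_i^2.
\]
Now $\Phi_0=0$ and $\Phi_r\ge0$. Summing over $i$ and applying the Cauchy--Schwarz inequality, we find that
\[
\frac{4-q}{r}\Big(\sum_ic_i\Big)^2\le(4-q)\sum_ic_i^2\le2\sum_ic_i.
\]
Hence $\EE X_r-1=\sum_ic_i\le2r/(4-q)$. \qed

\subsection{The proof of Lemma~\ref{lem:walk}}

Let $m=g^4$, where $g$ is a large multiple of $2/\eps$. Split the requests into $g^2$ consecutive groups of size at most $g^2$, and modify the walk so that it jumps $g$ steps forward before each group. The map $x\mapsto x+\mathbf 1_{s_b(x)\ne\eta}$ is non-decreasing, so the modified walk is never behind the greedy walk.

Condition on the history of the modified walk just before a jump, and on all sign processes up to its current position. The next group uses at most $g^2$ processes. Except with probability at most $g^2(1-q)^g$, all of them are resampled during the jump. Given that they are, they form independent sign processes from the landing point onwards. By Lemma~\ref{lem:mean}, the conditional expected advance due to the jump and the group is at most
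\[
g+\frac{2g^2}{4-q}+g^4(1-q)^g\le\Big(\frac12+\frac\eps2\Big)g^2
\]
for large $g$, since $2/(4-\eps)\le1/2+\eps/6$.

Each of these $g^2$ advances lies in $[0,2g^2]$. If $X_{m-1}>w$, then their sum is at least $(1/2+\eps)g^4$. By Azuma's inequality, this has probability at most $\exp(-\eps^2g^2/32)$, which is less than $\eps$ for large $g$. \qed

\subsection{The proof of Lemma~\ref{lem:shift}}

Let $E\in\mathcal E$ be determined by the variables indexed by $W\subset\ZZ^2$, where $|W|\le N$. We may assume that $W$ is nonempty. A translate of $W$ meets at most $N^2$ translates of $W$, itself included. Consequently, if $E$ occurs at $(D+1)N^2$ points $\theta\in\Theta$, then we can greedily select $D+1$ of them for which the sets $W+\theta$ are pairwise disjoint.

For any fixed selection with this property, the $D+1$ corresponding events are independent. The probability that $E$ occurs at $(D+1)N^2$ or more points is therefore at most
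\[
|\Theta|^{D+1}k^{-3(D+1)}\le k^{-(D+1)}.
\]
A union bound over $\mathcal E$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ADT} D. J. Altschuler, Q. Dubroff and K. Tikhomirov, \emph{Online permutation embedding: optimal stopping and scaling laws}, arXiv:2608.19050 (2026).

\bibitem{Arr} R. Arratia, \emph{On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern}, Electron. J. Combin. \textbf{6} (1999), N1.

\bibitem{BCDE} M. J. Bannister, Z. Cheng, W. E. Devanny and D. Eppstein, \emph{Superpatterns and universal point sets}, J. Graph Algorithms Appl. \textbf{18} (2014), 177--209.

\bibitem{BDE} M. J. Bannister, W. E. Devanny and D. Eppstein, \emph{Small superpatterns for dominance drawing}, Proc. ANALCO 2014, 92--103.

\bibitem{BGKTW} \'E. Bonnet, C. Geniet, E. J. Kim, S. Thomass\'e and R. Watrigant, \emph{Twin-width II: small classes}, Proc. SODA 2021, 1977--1996.

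\bibitem{CKS} Z. Chroman, M. Kwan and M. Singhal, \emph{Lower bounds for superpatterns and universal sequences}, J. Combin. Theory Ser. A \textbf{182} (2021), 105467.

\bibitem{EV} M. Engen and V. Vatter, \emph{Containing all permutations}, Amer. Math. Monthly \textbf{128} (2021), 4--24.

\bibitem{EELW} H. Eriksson, K. Eriksson, S. Linusson and J. W\"astlund, \emph{Dense packing of patterns in a permutation}, Ann. Comb. \textbf{11} (2007), 459--470.

\bibitem{GM} S. Guillemot and D. Marx, \emph{Finding small patterns in permutations in linear time}, Proc. SODA 2014, 82--101.

\bibitem{HK} X. He and M. Kwan, \emph{Universality of random permutations}, Bull. Lond. Math. Soc. \textbf{52} (2020), 515--529.

\bibitem{HKMS} C. Hoppen, Y. Kohayakawa, C. G. Moreira and R. M. Sampaio, \emph{Limits of permutation sequences through permutation regularity}, arXiv preprint (2011).

\bibitem{Hun} Z. Hunter, \emph{An asymptotically tight lower bound for superpatterns with small alphabets}, Comb. Theory \textbf{3} (2023), no. 2, Paper 1.

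\bibitem{MT} A. Marcus and G. Tardos, \emph{Excluded permutation matrices and the Stanley--Wilf conjecture}, J. Combin. Theory Ser. A \textbf{107} (2004), 153--160.

\bibitem{Mil} A. Miller, \emph{Asymptotic bounds for permutations containing many different patterns}, J. Combin. Theory Ser. A \textbf{116} (2009), 92--108.

\end{thebibliography}

\end{document}
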